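\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}

\title{Duality of max-stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A max-stable law with unit Fr\'echet marginals has a dual if the polar of its dependency set is again a max-zonoid. All bivariate laws have duals, and Molchanov asked when this happens in higher dimensions. We show that duality essentially forces the logistic model: the tail dependence function of a law with a dual agrees with some $\ell_p$-norm up to an absolute constant factor, whatever the dimension. After a bounded number of coordinates is removed, all margins of a given dimension are as close to logistic as desired, and a stationary max-stable process has a dual if and only if it is logistic. An example shows that neither the constant factor nor the exceptional coordinates can be dispensed with.
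\end{abstract}

\section{Introduction}

A random vector $\xi$ in $\EE=[0,\infty)^d$ is \emph{simple max-stable} if its marginals are unit Fr\'echet and, for each $n$, the coordinatewise maximum of $n$ independent copies of $\xi$ is distributed as $n\xi$. Its distribution function has the form
\begin{displaymath}
  \Prob{\xi\leq z}=\exp\{-\ell(z_1^{-1},\dots,z_d^{-1})\}\,,
\end{displaymath}
where $\ell$ is a norm, known as the stable tail dependence function or the $D$-norm of $\xi$, see \cite{falk}. Molchanov \cite{mol} identified the norms that arise in this way. They are the support functions $\ell=h(K,\cdot)$ of normalised \emph{max-zonoids}, that is, of expectations of random cross-polytopes $\conv\{0,\eta_1e_1,\dots,\eta_de_d\}$. The set $K$ is called the \emph{dependency set} of $\xi$.

This correspondence gives a probabilistic meaning to projections, products and Minkowski sums of convex sets. Polarity is less well understood. If the polar set
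\begin{displaymath}
  K^o=\{z\in\EE:\; h(K,z)\leq1\}
\end{displaymath}
is a max-zonoid, the associated max-stable vector is called the \emph{dual} of $\xi$. In the plane the dual always exists. The question of when it exists for $d\geq3$ was left open in \cite[Sec.~7]{mol}. The obvious examples are the logistic laws, for which $\ell$ is the $\ell_p$-norm with $p\in[1,\infty]$.

The main aim of this paper is to show that there are essentially no others. There is an absolute constant $C$ such that, in any dimension, every law that has a dual satisfies
\begin{equation}
  \label{eq:main}
  C^{-1}\|z\|_p\leq \ell(z)\leq C\|z\|_p\,,\quad z\in\EE\,,
\end{equation}
for some $p\in[1,\infty]$. For instance, the extremal coefficient of any $k$ coordinates lies between $C^{-1}k^{1/p}$ and $Ck^{1/p}$. No symmetry, smoothness or functional form of $\ell$ is assumed. This distinguishes (\ref{eq:main}) from known characterisations of the logistic model, such as those based on the Archimedean property \cite{gen:riv,res22}.

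The closest earlier work concerns classical zonoids. Bolker \cite{bolk} conjectured that in dimensions $d\geq3$ only ellipsoids are zonoids together with their polars. Schneider \cite{schn75} disproved this by perturbing the ball, and Lonke \cite{lonke} found non-smooth examples. Grothendieck's theorem implies that all such bodies lie within a bounded Banach--Mazur distance of the ball, see \cite[Cor.~2.7]{pis}, and Ryabogin and Zvavitch \cite{ry:zv} recently showed that the distance need not tend to one. Inequality (\ref{eq:main}) is the counterpart of Grothendieck's bound for max-zonoids, with the whole scale of $\ell_p$-balls in place of the Euclidean ball. Its mechanism is different. Grothendieck's theorem still applies if the polar is only within a constant factor of a zonoid, whereas (\ref{eq:main}) fails under the corresponding relaxation, see Example~\ref{ex:exact}.

Section~\ref{sec:polars} contains definitions and first examples. It shows that the laws with duals form an infinite-dimensional family, so that they cannot be listed by finitely many parameters, and that for $d\geq3$ only two of them have polytopes as dependency sets. Section~\ref{sec:entropy} describes a norm by its entropy function, which turns polarity into a linear operation. It is shown there that a norm which is submodular together with its dual is within a factor 2 of a Musielak--Orlicz norm.

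The exponent $p$ is found in Section~\ref{sec:sparse}. The entropy functions of $K$ and $K^o$ are averaged over sparse random weights. Up to explicit terms and small errors, this gives two convex functions with a known sum, and the sum leaves room for only one free parameter. Section~\ref{sec:main} adds up the errors over all scales and proves (\ref{eq:main}).

Section~\ref{sec:margins} shows that margins of a fixed dimension are almost exactly logistic outside a bounded set of coordinates. Finally, Section~\ref{sec:infinite} characterises the stationary processes that have duals and constructs a non-logistic infinite sequence with a dual.

\section{Dependency sets and their polars}
\label{sec:polars}

Let $d\geq2$. Inequalities, maxima, minima and products of vectors are coordinatewise. Call a compact convex set $K\subset[0,1]^d$ \emph{standardised} if it contains the basis vectors $e_1,\dots,e_d$ and contains the box $[0,y]$ for each $y\in K$. Then $K^o$ is standardised and $(K^o)^o=K$. The functions $\ell=h(K,\cdot)$ and $\ell^o=h(K^o,\cdot)$ are increasing on $\EE$, equal 1 on the basis vectors, and satisfy $\langle x,y\rangle\leq\ell(x)\ell^o(y)$. The passage from $\ell$ to $\ell^o$ commutes with restriction to a subset of the coordinates.

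A standardised $K$ is a dependency set if $\ell(z)=\E\max_i\eta_iz_i$ for some random vector $\eta$ in $\EE$. In this case
\begin{equation}
  \label{eq:exponent}
  \ell(z)=\mu(A_z)\,,\qquad A_z=\{a\in\EE:\;\max_ia_iz_i>1\}\,,
\end{equation}
where $\mu(B)=\int_0^\infty\Prob{\eta/r\in B}\,dr$ is the exponent measure. Since $A_{z\vee z'}=A_z\cup A_{z'}$ and $A_{z\wedge z'}\subset A_z\cap A_{z'}$, the function $\ell$ is \emph{submodular}, i.e.
\begin{displaymath}
  \ell(z\vee z')+\ell(z\wedge z')\leq\ell(z)+\ell(z')\,.
\end{displaymath}
If $K$ is standardised and $\ell$ is smooth in $(0,\infty)^d$, then $K$ is a dependency set if and only if
\begin{equation}
  \label{eq:signs}
  (-1)^{k-1}\frac{\partial^k\ell}{\partial z_{i_1}\cdots\partial z_{i_k}}\geq0
\end{equation}
for all $k\geq1$ and all distinct $i_1,\dots,i_k$, see \cite[Prop.~4.1, Th.~6.1]{mol} and \cite{res13}.

\begin{definition}
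  A dependency set $K$ is \emph{dualisable} if $K^o$ is also a dependency set. The same term is applied to its norm $\ell$ and to the max-stable law.
\end{definition}

Margins of dualisable laws are dualisable. In a fixed dimension the dualisable norms form a compact family for locally uniform convergence, since spectral measures on the unit simplex have total mass $d$ and polarity is continuous.

\begin{example}
  \label{ex:perturb}
  Schneider's perturbation idea \cite{schn75} applies to every $p\in(1,\infty)$. Let $\varphi$ be smooth, homogeneous of degree one, and zero outside a closed cone contained in $(0,\infty)^d\cup\{0\}$. In the open orthant the $\ell_p$-sphere has positive curvature, and (\ref{eq:signs}) is strict for both $\|\cdot\|_p$ and its dual $\|\cdot\|_q$. So $\ell=\|\cdot\|_p+\eps\varphi$ is convex and satisfies (\ref{eq:signs}) for small $\eps$. By the inverse function theorem applied to its gradient, $\ell^o$ equals $\|\cdot\|_q$ outside a fixed cone of the same kind and converges to it with all derivatives as $\eps\to0$. Thus $\ell$ is dualisable for small $\eps$.
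\end{example}

In contrast, max-linear models, whose dependency sets are polytopes, have duals only in trivial cases.

\begin{prop}
  \label{prop:polytope}
  If $d\geq3$, the only dualisable polytopes are the unit cube and the unit cross-polytope $\conv\{0,e_1,\dots,e_d\}$.
\end{prop}
\begin{proof}
  The face of a max-zonoid in a given direction is the expectation of the corresponding face of the random cross-polytope. Hence every edge is parallel to some $e_i$ or to some $ae_i-be_j$ with $a,b>0$.

  Let $d=3$. Suppose that an edge of $K$ is parallel to $(a,-b,0)$ and does not lie in the plane $y_3=0$. Its midpoint $y$ has positive coordinates, and $\{z\in K^o:\langle z,y\rangle=1\}$ is an edge of $K^o$ orthogonal to $(a,-b,0)$ and to $y$. Its direction is $(b,a,-c)$ with $c>0$, which is impossible. So every edge of $K$ parallel to $ae_i-be_j$ lies in the plane spanned by $e_i$ and $e_j$.

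  Consider a facet of $K$ outside the coordinate planes. Its normal $x$ belongs to $\EE$. If $x$ has three positive coordinates, all edges of the facet lie in the coordinate planes, and $K$ is the unit cross-polytope. If $x=(x_1,x_2,0)$ with $x_1,x_2>0$, the facet is a rectangle with two edges parallel to $(x_2,-x_1,0)$, and these cannot both lie in the plane $y_3=0$. In the remaining case all normals are basis vectors and $K$ is the cube.

  For $d>3$, every triple of coordinates is therefore independent or completely dependent. Triples with two common coordinates are of the same type, hence all triples are. It remains to recall that pairwise independence implies joint independence \cite[Prop.~5.5]{mol}.
\end{proof}

\section{Factorisation and the entropy function}
\label{sec:entropy}

In this section $K$ is any standardised set. For $w\in\EE$ write $|w|=w_1+\cdots+w_d$, and call $w$ a probability vector if $|w|=1$. Sums of the form $\sum w_i\log z_i$ run over $i\in\supp w$. The following lemma is the finite-dimensional case of Lozanovskii's factorisation theorem \cite{loz}, with its standard proof.

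\begin{lemma}
  \label{lem:loz}
  For each non-zero $w\in\EE$ there is a unique pair $x(w),y(w)\in\EE$ vanishing outside $\supp w$ such that
  \begin{displaymath}
    \ell(x(w))=\ell^o(y(w))=1\,,\qquad x(w)y(w)=w/|w|\,.
  \end{displaymath}
  The vector $|w|x(w)$ is the unique maximiser of $\Phi_w(z)=\sum w_i\log z_i-\ell(z)$ over all $z\in\EE$ that vanish outside $\supp w$.
\end{lemma}
\begin{proof}
  By strict concavity and the behaviour at the boundary and at infinity, $\Phi_w$ has a unique maximiser $z$. Variation along the ray through $z$ gives $\ell(z)=|w|$. Variation in a direction $z'\in\EE$ gives $\sum w_iz'_i/z_i\leq\ell(z')$. Thus $x=z/|w|$ and $y_i=w_i/z_i$ form a pair as required. Conversely, for any such pair and any $z$,
  \begin{displaymath}
    \sum w_i\log\frac{z_i}{|w|x_i}\leq\langle z,y\rangle-|w|
    \leq\ell(z)-\ell(|w|x)\,,
  \end{displaymath}
  so that $|w|x$ is the maximiser.
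\end{proof}

The \emph{entropy function} of $\ell$, familiar from Banach space theory \cite{gill,od:sch}, is
\begin{displaymath}
  H(w)=\sum w_i\log x_i(w)=\max\Big\{\sum w_i\log z_i:\;\ell(z)\leq1\Big\}\,,
\end{displaymath}
with $H(0)=0$. If $H^o$ is the entropy function of $\ell^o$, then
\begin{equation}
  \label{eq:sum}
  H(w)+H^o(w)=S(w)\,,\qquad\text{where}\quad S(w)=\sum w_i\log\frac{w_i}{|w|}\,.
\end{equation}
Both $H$ and $H^o$ are non-positive, homogeneous, subadditive and lower semicontinuous. By (\ref{eq:sum}) they are continuous, and $S\leq H\leq0$. Lemma~\ref{lem:loz} gives
\begin{equation}
  \label{eq:fenchel}
  \sum w_i\log z_i-\ell(z)\leq H(w)+|w|\log|w|-|w|\,,\quad w,z\in\EE\,.
\end{equation}
For every non-zero $z\in\EE$ there is a probability vector $v$ with $\supp v\subset\supp z$ and
\begin{equation}
  \label{eq:norming}
  z\,y(v)=\ell(z)\,v\,.
\end{equation}
Indeed, choose $y\in K$ with $\langle z,y\rangle=\ell(z)$, put $v=zy/\ell(z)$, and use the uniqueness in Lemma~\ref{lem:loz}. It follows that
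\begin{equation}
  \label{eq:inverse}
  \log\ell(z)=\max_{|v|=1}\Big(\sum v_i\log z_i-H(v)\Big)\,.
\end{equation}
For the $\ell_p$-norm, $x_i(w)=(w_i/|w|)^\alpha$ on $\supp w$ and $H=\alpha S$, where $\alpha=1/p$. In view of (\ref{eq:inverse}), inequality (\ref{eq:main}) will follow from a uniform bound on $H-\alpha S$ over the probability vectors.

The first step uses only submodularity. The lattice argument in the next proof is that of Topkis \cite{top}.

\begin{lemma}
  \label{lem:compare}
  Assume that $\ell$ and $\ell^o$ are submodular. If $w\leq w'$ and $w_i>0$, then
  \begin{equation}
    \label{eq:compare}
    \frac{|w|}{|w'|}\leq\frac{x_i(w')}{x_i(w)}\leq\frac{w'_i}{w_i}\,.
  \end{equation}
  If $w$ and $v$ are probability vectors with $w_i,v_i>0$, then
  \begin{equation}
    \label{eq:harnack}
    x_i(w)\leq\Big(1+\frac{w_i}{v_i}\Big)x_i(v)\,.
  \end{equation}
\end{lemma}
\begin{proof}
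  Put $z=|w|x(w)$ and $z'=|w'|x(w')$. Since $\ell$ is submodular,
  \begin{displaymath}
    \Phi_w(z\wedge z')+\Phi_{w'}(z\vee z')-\Phi_w(z)-\Phi_{w'}(z')
    \geq\sum_{j:\,z_j>z'_j}(w'_j-w_j)\log\frac{z_j}{z'_j}\geq0\,.
  \end{displaymath}
  Hence $z\wedge z'$ maximises $\Phi_w$, and so $z\leq z'$. This is the left inequality in (\ref{eq:compare}). The same inequality for $\ell^o$ reads $w_i/x_i(w)\leq w'_i/x_i(w')$, which is the right one.

  For (\ref{eq:harnack}), let $\lambda=w_i/v_i$ and $w'=w\vee\lambda v$. Then $w'_i=\lambda v_i$ and $|w'|\leq1+\lambda$. By (\ref{eq:compare}), $x_i(w)\leq|w'|x_i(w')$ and $x_i(w')\leq x_i(\lambda v)=x_i(v)$.
\end{proof}

Thus $x_i(w)$ is determined up to a factor 2 by the single number $w_i/|w|$. This has a consequence of independent interest for submodular norms, a class studied in \cite{prs}.

\begin{theorem}
  \label{thr:orlicz}
  If $\ell$ and $\ell^o$ are submodular, then there are increasing convex functions $M_1,\dots,M_d$ with $M_i(0)=0$ such that
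  \begin{displaymath}
    K^o\subset\Big\{z\in\EE:\;\sum M_i(z_i)\leq1\Big\}\subset2K^o\,.
  \end{displaymath}
\end{theorem}
\begin{proof}
  Let $M_i(s)=\sup_{|v|=1}(sy_i(v)-v_i)$, and denote the middle set by $B$. By (\ref{eq:harnack}), $x_i(w)y_i(v)\leq w_i+v_i$ for all probability vectors $w$ and $v$. Hence $M_i(x_i(w))\leq w_i$ and $x(w)\in B$. Now (\ref{eq:norming}) for $\ell^o$ yields $h(B,\cdot)\geq\ell^o$ on $\EE$. As $B$ is closed, convex and closed downwards, it contains $K^o$. If $z\in B$ and $v$ satisfies (\ref{eq:norming}), then $\ell(z)=\langle z,y(v)\rangle\leq\sum(M_i(z_i)+v_i)\leq2$.
\end{proof}

For later use, define
\begin{displaymath}
  g_i(t)=\sup\{\log x_i(v):\;|v|=1,\;0<v_i\leq t\}\,,\quad t>0\,.
\end{displaymath}
Then $\log t\leq g_i(t)\leq0$ for $t\leq1$. If $\ell$ and $\ell^o$ are submodular and $q=w_i/|w|>0$, then (\ref{eq:harnack}) implies
\begin{equation}
  \label{eq:g}
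  -\log(1+t/q)\leq\log x_i(w)-g_i(t)\leq\log(1+q/t)\,,\quad t>0\,.
\end{equation}

\section{Sparse random weights}
\label{sec:sparse}

In this section and the next, $K$ is dualisable and all constants implied by $O(\cdot)$ are absolute.

Let $\nu$ be a non-zero finitely supported measure on $\{1,\dots,d\}\times(0,\infty)$ with $\sum_t\nu(i,t)\leq1$ for each $i$. Denote by $W=W_\nu$ the random vector in $\EE$ with independent coordinates such that $\Prob{W_i=t}=\nu(i,t)$ for $t>0$. Put $m(\nu)=\E|W|$. We call $\nu$ \emph{$\delta$-sparse} if
\begin{displaymath}
  \Prob{W_i>0}\leq\delta\quad\text{and}\quad W_i\leq\delta\,m(\nu)\ \text{ a.s.},
  \qquad i=1,\dots,d\,.
\end{displaymath}
With $m=m(\nu)$, we then have $\Var|W|\leq\delta m^2$, and the inequality $\log s\leq s-1$ gives
\begin{equation}
  \label{eq:wlogw}
  0\leq\E\big(|W|\log|W|\big)-m\log m\leq\delta m\,.
\end{equation}

A positive function $z$ on $\{1,\dots,d\}\times(0,\infty)$ defines a random vector $Z$ with independent coordinates, where $Z_i=z(i,W_i)$ if $W_i>0$ and $Z_i=0$ otherwise. Let $q_i(a)=\sum_{t:\,a_iz(i,t)>1}\nu(i,t)$. By (\ref{eq:exponent}), $\E\ell(Z)=\int(1-\prod_i(1-q_i))\,d\mu$. Its Poisson version
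\begin{displaymath}
  L(z,\nu)=\int_\EE\Big(1-\exp\Big\{-\sum_iq_i(a)\Big\}\Big)\mu(da)
\end{displaymath}
is homogeneous in $z$ and \emph{concave} in $\nu$. Concavity of this kind was used for coverage functions in \cite{dry}. If $\nu$ is $\delta$-sparse, then $e^{-q_i/(1-\delta)}\leq1-q_i\leq e^{-q_i}$, whence
\begin{equation}
  \label{eq:poisson}
  (1-\delta)\E\ell(Z)\leq L(z,\nu)\leq\E\ell(Z)\,.
\end{equation}
The functional
\begin{displaymath}
  G(\nu)=\sup_z\Big(\sum_{i,t}\nu(i,t)\,t\log z(i,t)-L(z,\nu)\Big)
\end{displaymath}
is convex in $\nu$, being a supremum of convex functions. It corresponds to the problem of Lemma~\ref{lem:loz} with weights $W$, under the restriction that the $i$th coordinate of the solution depends only on $W_i$. The next lemma shows that this restriction costs little.

\begin{lemma}
  \label{lem:gap}
  If $\nu$ is $\delta$-sparse with $\delta\leq1/4$ and $m=m(\nu)$, then
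  \begin{displaymath}
    \big|G(\nu)-\E H(W)-m\log m+m\big|\leq15\,m\,\delta^{1/4}\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Replacing $W$ by $\lambda W$ changes $G$ to $\lambda G+\lambda m\log\lambda$, so we may assume $m=1$. Apply (\ref{eq:fenchel}) to $W$ and $(1-\delta)Z$ and take expectations. By (\ref{eq:wlogw}) and (\ref{eq:poisson}),
  \begin{displaymath}
    G(\nu)\leq\E H(W)-1+\delta-\log(1-\delta)\leq\E H(W)-1+3\delta\,.
  \end{displaymath}

  For the lower bound define, when $W_i>0$,
  \begin{displaymath}
    U_i=\min\big(\log x_i(W),\,g_i(2W_i)\big)\,,\qquad u(i,t)=\E(U_i\mid W_i=t)\,.
  \end{displaymath}
  If $|W|\geq1/2$, then $U_i=\log x_i(W)$. In all cases $\log x_i(W)-U_i\leq1/(2|W|)$ by (\ref{eq:g}). Since $\Prob{|W|<1/2}\leq4\delta$,
  \begin{equation}
    \label{eq:mean-u}
    \sum_{i,t}\nu(i,t)\,t\,u(i,t)=\E\sum W_iU_i\geq\E H(W)-2\delta\,.
  \end{equation}

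  We next show that $U_i$ is concentrated given $W_i=t$. For $j\neq i$ let $U_i^{j}$ be the value of $U_i$ after $W_j$ is replaced by zero, and let $\pi_j=W_j/|W|$. By (\ref{eq:compare}), $0\leq U_i^j-U_i\leq-\log(1-\pi_j)$, which is at most $2\pi_j$ if $\pi_j\leq1/2$. If $\pi_j>1/2$, then $|W|<2\delta\leq1/2$. In that case (\ref{eq:g}) gives $U_i\geq g_i(2t)-\log2$, while $U_i^j\leq g_i(2t)$. Thus $0\leq U_i^j-U_i\leq2\pi_j$ always. The sum $\sum_{j\neq i}W_j$ has mean at least $1-\delta^2\geq15/16$ and variance at most $\delta$, so it is below $1/2$ with probability at most $6\delta$. The Efron--Stein inequality \cite[Th.~3.1]{blm} yields
  \begin{align*}
    \Var(U_i\mid W_i=t)&\leq\sum_{j\neq i}\E\big((U_i^j-U_i)^2\mid W_i=t\big)\\
    &\leq4\E\big(\min(1,\delta/|W|)\mid W_i=t\big)\leq32\delta\,.
  \end{align*}
  Consequently,
  \begin{equation}
    \label{eq:conc}
    \E\sum W_i\,|u(i,W_i)-U_i|\leq6\sqrt\delta\,.
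  \end{equation}

  Put $\gamma=\delta^{1/4}$ and $z(i,t)=\exp\{u(i,t)-\gamma\}$ on the support of $\nu$. We claim that
  \begin{equation}
    \label{eq:normZ}
    \ell(Z)\leq1+\frac2\gamma\sum W_i\,|u(i,W_i)-U_i|\,.
  \end{equation}
  Suppose that $\ell(Z)>1$, and choose $v$ as in (\ref{eq:norming}) for $Z$. For $i\in\supp v$ we have $v_i\leq Z_iy_i(v)$, and (\ref{eq:g}) applied to $v$ gives
  \begin{displaymath}
    e^\gamma Z_iy_i(v)\leq e^{g_i(2W_i)}y_i(v)\leq v_i+2W_i\leq Z_iy_i(v)+2W_i\,.
  \end{displaymath}
  Hence $Z_iy_i(v)\leq2W_i/\gamma$. Since $\langle x(W),y(v)\rangle\leq1$,
  \begin{displaymath}
    \ell(Z)-1\leq\sum_{i\in\supp v}Z_iy_i(v)\Big(1-\frac{x_i(W)}{Z_i}\Big)\,.
  \end{displaymath}
  The expression in brackets is at most $\log Z_i-\log x_i(W)\leq u(i,W_i)-U_i$. This proves (\ref{eq:normZ}).

  Combining (\ref{eq:poisson})--(\ref{eq:normZ}), we obtain $G(\nu)\geq\E H(W)-2\delta-\gamma-1-12\sqrt\delta/\gamma$, as required.
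\end{proof}

For a function $F$ on $\EE$ write $\bar F(\nu)=\E F(W_\nu)/m(\nu)$.

\begin{prop}
  \label{prop:alpha}
  There is a number $\alpha\in[0,1]$, depending only on $K$, such that the function $R=H-\alpha S$ satisfies
  \begin{displaymath}
    \bar R(2\nu)-\bar R(\nu)=O(\delta^{1/8})
  \end{displaymath}
  for all $\delta\leq1/8$ and all $\delta$-sparse $\nu$.
\end{prop}
\begin{proof}
  Define $\alpha(\nu)=(\bar H(\nu)-\bar H(2\nu))/\log2$. We first show that
  \begin{equation}
    \label{eq:two}
    \alpha(\nu)-\alpha(\nu')=O(\delta^{1/8})
  \end{equation}
  whenever $\nu$ and $\nu'$ are $\delta$-sparse. Rescaling the weights, assume $m(\nu)=m(\nu')=1$. For $1\leq m\leq2$ and $|r|\leq m/2$, the measure
  \begin{displaymath}
    \nu_{m,r}=(m/2+r)\nu+(m/2-r)\nu'
  \end{displaymath}
  is $2\delta$-sparse and $m(\nu_{m,r})=m$. Let $G(m,r)=G(\nu_{m,r})$, and let $G^o(m,r)$ be the same function built from the dependency set $K^o$. Both functions are convex. With $\eps=\delta^{1/4}$, Lemma~\ref{lem:gap}, (\ref{eq:sum}) and (\ref{eq:wlogw}) give
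  \begin{equation}
    \label{eq:GG}
    G(m,r)+G^o(m,r)=\Lambda(m,r)+m\log m+O(\eps)\,,
  \end{equation}
  where $\Lambda(m,r)=\sum\nu_{m,r}(i,t)\,t\log t-2m$ is linear.

  For fixed $m$, each of $G$ and $G^o$ lies below its chord, and their sum is affine in $r$ up to $O(\eps)$. So $G$ is within $O(\eps)$ of its chord, i.e.
  \begin{equation}
    \label{eq:chord}
    G(m,r)=G(m,0)+r\,c(m)+O(\eps)\,,
  \end{equation}
  where by Lemma~\ref{lem:gap} we may take $c(m)=\bar H(m\nu)-\bar H(m\nu')$. If $m\pm\tau\in[1,2]$, then (\ref{eq:GG}) and the convexity of $G^o$ imply
  \begin{displaymath}
    G(m+\tau,0)+G(m-\tau,0)-2G(m,0)\leq\tau^2+O(\eps)\,.
  \end{displaymath}
  On the other hand, $2G(m,0)\leq G(m+\tau,\pm\tfrac12)+G(m-\tau,\mp\tfrac12)$ by the convexity of $G$. Substituting (\ref{eq:chord}), we find
  \begin{displaymath}
    |c(m+\tau)-c(m-\tau)|\leq2\tau^2+O(\eps)\,.
  \end{displaymath}
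  Divide $[1,2]$ into $\lceil\eps^{-1/2}\rceil$ equal intervals and add these bounds. This gives $c(2)-c(1)=O(\sqrt\eps)$, which is (\ref{eq:two}).

  Distributing the coordinates of $W_{2\nu}$ between two vectors by fair coin tosses represents it as a sum of two dependent copies of $W_\nu$. By subadditivity, $\bar H(2\nu)\leq\bar H(\nu)$, and the same holds for $H^o$. Furthermore,
  \begin{equation}
    \label{eq:Sbar}
    \bar S(\nu)-\bar S(2\nu)=\log2+O(\delta)
  \end{equation}
  by (\ref{eq:wlogw}). Hence $0\leq\alpha(\nu)\leq1+O(\delta)$.

  Consider the closed intervals with centre $\alpha(\nu)$ and radius $C_0\delta^{1/8}$, for all $\delta\leq1/8$ and all $\delta$-sparse $\nu$. If the absolute constant $C_0$ is large enough, each of them meets $[0,1]$, and any two intersect by (\ref{eq:two}) with the larger of the two values of $\delta$. So they have a common point $\alpha\in[0,1]$. (If there are no such measures, any $\alpha$ will do.) The statement follows from (\ref{eq:Sbar}).
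\end{proof}

\section{Comparison with the logistic model}
\label{sec:main}

Keep $\alpha$ and $R=H-\alpha S$ from Proposition~\ref{prop:alpha}. Note that $|R|\leq|S|$. To bound $R$ at a deterministic vector, we thin that vector repeatedly and delete coordinates when they become too large for Proposition~\ref{prop:alpha}.

For $w\in\EE$ and $s\in(0,1]$, let $w^s$ be obtained by retaining each coordinate of $w$ independently with probability $s$ and replacing the others by zero. Put
\begin{displaymath}
  f(w,s)=s^{-1}\E R(w^s)\,,\qquad \psi_i(t)=g_i(t)-\alpha\log t\,.
\end{displaymath}
Then $f(w,1)=R(w)$, and $|\psi_i(t)|\leq\log(1/t)$ for $t\leq1$.

\begin{lemma}
  \label{lem:steps}
  If $w\neq0$ and $s\leq1/2$, then
  \begin{equation}
    \label{eq:thin}
    f(w,2s)-f(w,s)=O\bigg(|w|\Big(s+\frac{\|w\|_\infty}{s|w|}\Big)^{1/8}\bigg)\,.
  \end{equation}
  If $w\in\EE$ has $w_i=0$, and $a,t>0$, then
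  \begin{equation}
    \label{eq:delete}
    |R(w+ae_i)-R(w)-a\psi_i(t)|\leq2a\big(1+|\log(q/t)|\big)\,,
    \quad\text{where } q=\frac{a}{a+|w|}\,.
  \end{equation}
\end{lemma}
\begin{proof}
  The vector $w^s$ is distributed as $W_\nu$ for a measure $\nu$ that is $\delta$-sparse with $\delta=s+\|w\|_\infty/(s|w|)$. For $\delta\leq1/8$, (\ref{eq:thin}) is Proposition~\ref{prop:alpha}. For larger $\delta$ a bound $O(|w|)$ suffices. If $v$ and $v'$ have disjoint supports, then by (\ref{eq:sum}) and subadditivity
  \begin{displaymath}
    0\leq H(v)+H(v')-H(v+v')\leq S(v)+S(v')-S(v+v')\leq|v+v'|\log2\,.
  \end{displaymath}
  Hence $|R(v+v')-R(v)-R(v')|\leq|v+v'|\log2$. Splitting $w^{2s}$ at random into two copies of $w^s$ gives $|f(w,2s)-f(w,s)|\leq|w|\log2$.

  Now let $w'=w+ae_i$. By (\ref{eq:compare}),
  \begin{displaymath}
    H(w')-H(w)-a\log x_i(w')=\sum_jw_j\log\frac{x_j(w')}{x_j(w)}\in[-a,0]\,.
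  \end{displaymath}
  Likewise $S(w')-S(w)-a\log q\in[-a,0]$. By (\ref{eq:g}), the number $\log x_i(w')-\alpha\log q$ differs from $\psi_i(t)$ by at most $\log2+2|\log(q/t)|$. This proves (\ref{eq:delete}).
\end{proof}

\begin{lemma}
  \label{lem:few}
  There is an absolute constant $C_1$ such that, for each integer $k\geq0$, fewer than $2^{k+1}$ indices $i$ satisfy $|\psi_i(2^{-k})|>C_1$.
\end{lemma}
\begin{proof}
  Let $w$ be the uniform probability vector on a set $B$ of $2^k$ indices. Adding (\ref{eq:thin}) over $s=2^{-1},\dots,2^{-k}$ gives
  \begin{displaymath}
    R(w)-f(w,2^{-k})=O\Big(\sum_{j=1}^k(2^{-j}+2^{j-k})^{1/8}\Big)=O(1)\,.
  \end{displaymath}
  Since $|R|\leq|S|$, we have $|f(w,2^{-k})|\leq\E(N\log N)\leq1$, where $N$ is binomial with mean one. So $R(w)=O(1)$. By (\ref{eq:g}), $R(w)$ is within $\log2$ of the average of $\psi_i(2^{-k})$ over $B$. This average therefore lies in $[-C_1,C_1]$ for an absolute $C_1$ and every $B$. Thus fewer than $2^k$ of the numbers $\psi_i(2^{-k})$ exceed $C_1$, and fewer than $2^k$ are below $-C_1$.
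\end{proof}

\begin{theorem}
  \label{thr:main}
  There is an absolute constant $C$ with the following property. If $d\geq2$ and both $K\subset[0,1]^d$ and $K^o$ are dependency sets, then for some $p\in[1,\infty]$
  \begin{displaymath}
    C^{-1}\|z\|_p\leq h(K,z)\leq C\|z\|_p\,,\quad z\in\EE\,.
  \end{displaymath}
\end{theorem}
\begin{proof}
  Let $D$ be the supremum of $|R(w)|$ over probability vectors, so that $D\leq\log d$. By (\ref{eq:inverse}), the inequalities hold with $p=1/\alpha$ and the constant $e^D$. We show that $D=O(1)$.

  Fix a probability vector $w$ and relabel the coordinates so that $w_1\geq\cdots\geq w_d$. Let $w_{(i)}$ be $w$ with its first $i-1$ coordinates replaced by zero, and let $n$ be the largest index with $|w_{(n)}|\geq1/2$. Then $w_n>0$. For $i\leq n$ define $s_i\in\{1,\frac12,\frac14,\dots\}$ by
  \begin{displaymath}
    s_i^2/4<w_i\leq s_i^2\,,
  \end{displaymath}
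  and put $s_0=1$. The sequence $s_i$ is non-increasing, and
  \begin{multline}
    \label{eq:telescope}
    R(w)=f(w_{(n+1)},s_n)+\sum_{i=1}^n\big(f(w_{(i)},s_{i-1})-f(w_{(i)},s_i)\big)\\
    +\sum_{i=1}^n\big(f(w_{(i)},s_i)-f(w_{(i+1)},s_i)\big)\,.
  \end{multline}
  By homogeneity, the first term is at most $D|w_{(n+1)}|\leq D/2$ in absolute value.

  Split the first sum into differences $f(w_{(i)},2s)-f(w_{(i)},s)$ with dyadic $s\in[s_i,s_{i-1})$. Each value of $s$ occurs at most once. Since $\|w_{(i)}\|_\infty\leq s^2$ and $|w_{(i)}|\geq1/2$, the corresponding difference is $O(s^{1/8})$ by (\ref{eq:thin}). So the first sum is $O(1)$.

  The $i$th term of the second sum equals $\E\big(R(V+w_ie_i)-R(V)\big)$, where $s=s_i$ and $V=w_{(i+1)}^{s}$. Put $T=(w_i+|V|)/s$. By (\ref{eq:delete}) with $t=s$, for which $q/t=w_i/(s^2T)$, this term is
  \begin{displaymath}
    w_i\psi_i(s_i)+O\big(w_i(1+\E|\log T|)\big)\,.
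  \end{displaymath}
  We have $1/2\leq\E T\leq2$, $\Var T\leq w_i/s\leq s$ and $T\geq w_i/s\geq s/4$. Chebyshev's inequality gives $\Prob{T<1/4}\leq16s$, so that $\E T^{-1}\leq68$. Hence $\E|\log T|\leq\E(T+T^{-1})=O(1)$. Finally, by Lemma~\ref{lem:few},
  \begin{displaymath}
    \sum_{i=1}^nw_i|\psi_i(s_i)|\leq C_1+\sum_{k\geq0}2^{k+1}\,4^{-k}\,k\log2=O(1)\,.
  \end{displaymath}
  Thus (\ref{eq:telescope}) yields $D\leq D/2+O(1)$.
\end{proof}

No attempt has been made to optimise $C$. The following examples show that the hypothesis cannot be relaxed in two natural ways.

\begin{example}
  \label{ex:exact}
  Let $d=2n$ and $\ell(z)=\|z'\|_1+\|z''\|_\infty$, where $z=(z',z'')$ with $z',z''\in\R^n$. This is a tail dependence function, and $\ell^o(z)=\max(\|z'\|_\infty,\|z''\|_1)$ is within a factor 2 of the tail dependence function $\|z'\|_\infty+\|z''\|_1$. The two halves have extremal coefficients $n$ and $1$, so (\ref{eq:main}) would require $C\geq\sqrt n$.
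\end{example}

\begin{example}
  Define $\ell$ by $\sum(z_i/\ell(z))^{p_i}=1$, where $n$ of the exponents equal 2 and $n$ equal 3. For $i\neq j$, differentiation gives $\ell\,\partial_i\partial_j\ell=-(p_i+p_j-1-\bar p)\,\partial_i\ell\,\partial_j\ell\leq0$, where $\bar p\in[2,3]$ is a weighted mean of the exponents. The gradient $x$ of $\ell^o$ at $y$ is given by $x_i=(\lambda y_i/p_i)^{1/(p_i-1)}$, where $\lambda$ is fixed by $\sum x_i^{p_i}=1$ and so decreases in $y$. Hence both norms are submodular. Their values on the indicators of the two halves show that (\ref{eq:main}) would require $C\geq n^{1/12}$. So the hypothesis of Theorem~\ref{thr:orlicz} is not enough for Theorem~\ref{thr:main}.
\end{example}

\section{Margins of a fixed dimension}
\label{sec:margins}

A simple max-stable process on an infinite index set is described by a norm $\ell$ on finitely supported non-negative vectors. We call the process and the norm \emph{dualisable} if all finite-dimensional margins are dualisable. The dual margins are then consistent and define the norm $\ell^o$ of a dual process.

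In the index set $\{1,\dots,n\}\times\NN$, the subsets $\{1,\dots,n\}\times\{j\}$ will be called \emph{blocks}.

\begin{prop}
  \label{prop:exch}
  A dualisable norm on $\{1,\dots,n\}\times\NN$ that is invariant under permutations of the blocks is an $\ell_p$-norm.
\end{prop}
\begin{proof}
  For finitely supported $a$ and $b$, let $a\sqcup b$ be the sum of copies of $a$ and $b$ placed on disjoint families of blocks. The kernel
  \begin{displaymath}
    k(a,b)=\ell(a)+\ell(b)-\ell(a\sqcup b)
  \end{displaymath}
  is positive semidefinite. Indeed, given vectors $a_1,\dots,a_r$ and reals $c_1,\dots,c_r$, place $M$ copies of each $a_j$ on pairwise disjoint families of blocks. Let $F_j$ be the average of the indicators of the sets (\ref{eq:exponent}) that correspond to the copies of $a_j$. Then
  \begin{displaymath}
    0\leq\int\Big(\sum_jc_jF_j\Big)^2d\mu\to\sum_{j,l}c_jc_l\,k(a_j,a_l)
    \quad\text{as } M\to\infty\,.
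  \end{displaymath}
  In particular,
  \begin{equation}
    \label{eq:negdef}
    \ell(a\sqcup a)+\ell(b\sqcup b)\leq2\ell(a\sqcup b)\,.
  \end{equation}
  The same statements hold for $\ell^o$.

  Fix a basis vector $e$ and a probability vector $v$. Write $x(v\sqcup e)=a\sqcup b$ and $y(v\sqcup e)=a'\sqcup b'$. Since $\langle a,a'\rangle=\langle b,b'\rangle=1/2$,
  \begin{displaymath}
    \ell(a\sqcup a)\,\ell^o(a'\sqcup a')\geq1\,,\qquad
    \ell(b\sqcup b)\,\ell^o(b'\sqcup b')\geq1\,.
  \end{displaymath}
  By (\ref{eq:negdef}) the sum of these four norms is at most 4, so each equals 1. Hence $k(a,a)+k(b,b)=2k(a,b)$, and the Cauchy--Schwarz inequality yields $k(a,r)=k(b,r)$ for every vector $r$. The choice $r=a$ shows that $\ell(a)=\ell(b)$, and then $\ell(a\sqcup r)=\ell(b\sqcup r)$ for all $r$. The same is true for $\ell^o$, $a'$ and $b'$. As $b$ and $b'$ are multiples of $e$, we have $\ell(a)\ell^o(a')=1/2$, whence $a=\ell(a)x(v)$ and $a'=\ell^o(a')y(v)$. By homogeneity,
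  \begin{displaymath}
    \ell(\lambda x(v)\sqcup r)=\ell(\lambda e\sqcup r)\,,\qquad
    \ell^o(\lambda y(v)\sqcup r)=\ell^o(\lambda e\sqcup r)
  \end{displaymath}
  for all $\lambda>0$ and all $r$. The uniqueness in Lemma~\ref{lem:loz} now shows that, for $t>0$ and any $w$,
  \begin{equation}
    \label{eq:subst}
    x(te\sqcup w)=\lambda e\sqcup r\quad\text{implies}\quad
    x(tv\sqcup w)=\lambda x(v)\sqcup r\,.
  \end{equation}

  Therefore $H(tv\sqcup w)=H(te\sqcup w)+tH(v)$. This is the grouping rule for entropy, and we follow Shannon's argument \cite{shan}. The value of $-H$ at the uniform probability vector on $m$ copies of $e$ is $\log\ell(e\sqcup\cdots\sqcup e)$. It increases with $m$, and by the grouping rule it turns products of integers into sums. So it equals $\alpha\log m$ for some $\alpha\in[0,1]$. Splitting integer weights into units, and using homogeneity and continuity, we obtain $H=\alpha S$ on all vectors $t_1e\sqcup\cdots\sqcup t_me$. On such vectors $\ell$ is the $\ell_{1/\alpha}$-norm.

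  Let $i\in\supp v$ and $\rho>0$. Applying (\ref{eq:subst}) to the probability vectors $v$ and $e_i$ gives
  \begin{displaymath}
    x_i(v\sqcup\rho e)=\frac{x_i(v)}{(1+\rho)^\alpha}\,,\qquad
    x_i(v_ie_i\sqcup\rho e)=\frac{v_i^\alpha}{(v_i+\rho)^\alpha}\,.
  \end{displaymath}
  By (\ref{eq:compare}), the ratio of these numbers lies between $(v_i+\rho)/(1+\rho)$ and 1. Letting $\rho\to\infty$ shows that $x_i(v)=v_i^\alpha$. Thus $H=\alpha S$ everywhere, and (\ref{eq:inverse}) completes the proof.
\end{proof}

From now on $C$ in (\ref{eq:main}) denotes the constant from Theorem~\ref{thr:main}.

\begin{theorem}
  \label{thr:local}
  For all $n\geq2$ and $\eps>0$ there is a number $N=N(n,\eps)$ with the following property. Let $\ell$ be a dualisable norm in any dimension $d$, and let $p$ satisfy (\ref{eq:main}). Then there is a set $J$ of at most $N$ indices such that
  \begin{displaymath}
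    (1-\eps)\|z\|_p\leq\ell(z)\leq(1+\eps)\|z\|_p
  \end{displaymath}
  for every $z\in\EE$ that vanishes on $J$ and has at most $n$ non-zero coordinates.
\end{theorem}
\begin{proof}
  Call a set of $n$ indices \emph{bad} if it supports a vector $z$ with $\|z\|_p=1$ and $|\ell(z)-1|\geq\eps$. It suffices to bound the number of pairwise disjoint bad sets. Indeed, $J$ can then be taken to be the union of a maximal disjoint family, together with the remaining indices if there are fewer than $n$ of them.

  Suppose that there is no such bound. Passing to margins, we find for each $M$ a dualisable norm on $\{1,\dots,n\}\times\{1,\dots,M\}$ that satisfies (\ref{eq:main}) with some $p_M$ and has only bad blocks. By compactness, a subsequence of these norms converges to a norm on $\{1,\dots,n\}\times\NN$, while $p_M\to p\in[1,\infty]$. The limit is dualisable, satisfies (\ref{eq:main}) with this $p$, and has only bad blocks.

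  By Ramsey's theorem and a diagonal argument, as in the construction of spreading models \cite{br:su}, there is an infinite set of blocks along which, for each $m$, the restriction of this norm to blocks $j_1<\cdots<j_m$ converges as $j_1\to\infty$. The limits define a norm $\ell'$ that has the same three properties and is unchanged by passing to a subsequence of the blocks. The law of the corresponding max-stable sequence of $n$-dimensional vectors is then invariant under taking subsequences. By Ryll-Nardzewski's theorem \cite[Th.~1.1]{kal}, this sequence is exchangeable.

  Proposition~\ref{prop:exch} shows that $\ell'$ is an $\ell_{p'}$-norm. Since (\ref{eq:main}) holds on infinitely many coordinates, $p'=p$. This is impossible, because the blocks are bad.
\end{proof}

\section{Infinite dimensional case}
\label{sec:infinite}

For stationary processes the duality question has an exact answer. It covers exchangeable sequences and stationary random fields on $\mathbb{Z}^k$ or $\R^k$.

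\begin{theorem}
  \label{thr:stationary}
  Every dualisable process satisfies (\ref{eq:main}) with one value of $p$ for all finitely supported $z$. A stationary simple max-stable process on an infinite group is dualisable if and only if its norm is an $\ell_p$-norm.
\end{theorem}
\begin{proof}
  For each finite set of indices, the exponents that satisfy (\ref{eq:main}) form a non-empty compact subset of $[1,\infty]$. These subsets decrease as the finite set grows, so they have a common point $p$.

  In the second statement the sufficiency is clear. For the necessity, fix $\eps>0$ and a vector $z$ with at most $n$ non-zero coordinates. Its support has $N(n,\eps)+1$ pairwise disjoint translates. Apply Theorem~\ref{thr:local} to their union. One of the translates avoids $J$, so $|\ell(z)-\|z\|_p|\leq\eps\|z\|_p$ by stationarity.
\end{proof}

Without stationarity, exceptional coordinates do occur. Like the zonoid of Ryabogin and Zvavitch \cite{ry:zv}, the following example comes from a body of revolution and is verified through complete monotonicity. The profile and the required conditions are different.

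\begin{theorem}
  \label{thr:example}
  There is a dualisable max-stable sequence $(\xi_1,\xi_2,\dots)$ such that $(\xi_2,\xi_3,\dots)$ is logistic with $p=2$, while $(\xi_1,\xi_2,\xi_3)$ is not logistic. Consequently, $C$ in Theorem~\ref{thr:main} cannot be replaced by a quantity that tends to one as $d\to\infty$, and $J$ in Theorem~\ref{thr:local} cannot be omitted even for large $d$.
\end{theorem}
\begin{proof}
  For $\tau\in[0,\infty]$ put $\kappa=(1+\tau)/(2+\tau)$. For small real $\eps$ consider the curve
  \begin{displaymath}
    P_\eps(\tau)=\frac1{\sqrt{1+\tau}}
    \Big(e^{\eps(2\kappa-2\kappa^2)},\;\sqrt\tau\,e^{\eps(2\kappa-\kappa^2)}\Big)\,,
  \end{displaymath}
  which joins $(e^{\eps/2},0)$ to $(0,e^\eps)$. Clearly $\langle P_\eps,P_{-\eps}\rangle=1$, and the identity $(2-4\kappa)+\tau(2-2\kappa)=0$ gives $\langle P'_\eps,P_{-\eps}\rangle=0$. The squared slope of the vector $P_\eps(\tau)$ is
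  \begin{displaymath}
    s=\tau e^{2\eps\kappa^2}\,,
  \end{displaymath}
  which increases from $0$ to $\infty$ if $|\eps|$ is small. So both the point $P_\eps$ and the normal $P_{-\eps}$ turn monotonically from the first axis to the second. Hence the curve is the unit sphere of an increasing norm $N_\eps$ on the quadrant. The gradient of $N_\eps$ at $P_\eps(\tau)$ is $P_{-\eps}(\tau)$, and the dual norm is $N_{-\eps}$.

  It follows that the norms $\ell_\eps(z)=N_\eps\big(z_1,(z_2^2+\cdots+z_d^2)^{1/2}\big)$ and $\ell_{-\eps}$ are dual in every dimension. With $s=(z_2^2+\cdots+z_d^2)/z_1^2$, we have $\partial_1\ell_\eps=A(s)$ and $\partial_j\ell_\eps=(z_j/z_1)B(s)$ for $j\geq2$, where
  \begin{displaymath}
    A(s)=(1+\tau)^{-1/2}e^{-\eps(2\kappa-2\kappa^2)}\,,\qquad
    B(s)=(1+\tau)^{-1/2}e^{-2\eps\kappa}\,.
  \end{displaymath}
  Thus (\ref{eq:signs}) holds in all dimensions if $A$ and $B$ are completely monotone. We verify this for small $\eps$ of either sign.

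  In the variables $\zeta=1/(2+\tau)=1-\kappa$ and $\omega=1/(2+s)$,
  \begin{displaymath}
    \omega=\frac{\zeta}{2\zeta+(1-2\zeta)e^{2\eps(1-\zeta)^2}}\,.
  \end{displaymath}
  This map fixes $0$ and $1$, and it tends to the identity uniformly on complex discs as $\eps\to0$. For small $|\eps|$ it has an analytic inverse on $|\omega|\leq4$, which is real on the real line and has the same properties. The ratio
  \begin{displaymath}
    \frac{1+s}{1+\tau}=\frac{\zeta(1-\omega)}{\omega(1-\zeta)}
  \end{displaymath}
  has removable singularities at $\omega=0$ and $\omega=1$. By the maximum principle it tends to 1 uniformly on this disc. Therefore, by Cauchy's estimates, for small $|\eps|$ each of $A$ and $B$ has the form
  \begin{equation}
    \label{eq:series}
    (1+s)^{-1/2}\sum_{k\geq0}c_k(2+s)^{-k}
  \end{equation}
  with real coefficients such that $c_0\geq1/2$ and $|c_k|\leq4^{-k}/2$ for $k\geq1$.

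  The function $(1+s)^{-1/2}$ is the Laplace transform of $b(u)=e^{-u}/\sqrt{\pi u}$, and multiplication by $(2+s)^{-1}$ corresponds to convolution with $e^{-2u}$. Chebyshev's integral inequality for oppositely monotone functions gives
  \begin{displaymath}
    \int_0^ue^{-2(u-v)}b(v)\,dv=b(u)\int_0^ue^{-(u-v)}\sqrt{u/v}\,dv\leq2b(u)\,.
  \end{displaymath}
  Hence (\ref{eq:series}) is the Laplace transform of a function bounded below by $(c_0-\sum_{k\geq1}2^k|c_k|)\,b\geq0$, and so is completely monotone.

  Fix a small $\eps>0$ and put $\ell(z)=\ell_\eps(e^{\eps/2}z_1,e^\eps z_2,\dots,e^\eps z_d)$. These norms equal 1 on the basis vectors, are consistent in $d$, and are dualisable. They are Euclidean on $\{z_1=0\}$. Taking $\tau=1$ shows that $\ell(z)=1$ at $z=2^{-1/2}(e^{-\eps/18},e^{-\eps/9},0,\dots,0)$, although $\|z\|_2<1$. So the restriction of $\ell$ to the first three coordinates is not an $\ell_p$-norm for any $p$.
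\end{proof}

The best value of $C$ is not known. It also remains open whether $N$ in Theorem~\ref{thr:local} can be chosen independently of $n$.

\end{document}
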